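\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
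\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\DeclareMathOperator{\udim}{\underline{dim}}

\title[Interpolation and the Witt group]{Interpolation of quantum representations\\ and the Witt group of modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct symmetric tensor categories $\fM$ that interpolate, in the genus, the Witten--Reshetikhin--Turaev representations of mapping class groups attached to all pseudo-unitary modular categories. The category $\fM$ is graded by the pseudo-unitary Witt group of Davydov--M\"uger--Nikshych--Ostrik, and it is semi-simple for generic complex genus. Our main theorem states that, whenever $\fM$ is semi-simple, all of its Azumaya algebras split, and the Brauer group of its degree~0 piece is isomorphic to this Witt group. Kriz's oscillator category over $\bF_p$ is the part of $\fM$ coming from quadratic spaces, and the Deligne--Milne category $\uRep(\GL_N)$ is the part coming from the Fibonacci category.
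\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Kriz \cite{Kriz} found a pre-Tannakian category of a new kind, which interpolates the oscillator representations of the groups $\Sp_{2g}(\bF_q)$. Snowden \cite{Snowden} traced its existence to a subgroup of order four in the Brauer group of the ordinary interpolation category of these groups. He showed that Azumaya algebras can be split by passing to graded extensions, and that Kriz's category is such an extension. Brauer groups are thus a source of new pre-Tannakian categories. This raises two questions. Is the oscillator representation an isolated example? And how can one determine a Brauer group completely, so as to know that no extensions have been missed?

Two observations point toward an answer. The Witt group of quadratic forms over $\bF_p$, for $p$ odd, also has order four. And the oscillator representation is the simplest quantum representation of the genus $g$ mapping class group, namely the one attached to the modular category of a quadratic form. General modular categories have a Witt group as well \cite{DMNO}, which is far larger.

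In this paper, we interpolate the quantum representations of all pseudo-unitary modular categories at once. Our main result is that \emph{the Witt group of these modular categories is the Brauer group of the category interpolating the Turaev--Viro representations}.

\subsection{The categories}

Fix an algebraically closed field $k$ of characteristic~0. We use the terms ``tensor category'' (always symmetric) and ``pre-Tannakian'' as in \cite[\S 2]{Snowden}. A \emph{modular category} will always mean a pseudo-unitary non-degenerate braided fusion category over $\bC$. This includes all unitary ones. We write $|\cB|$ for the global dimension of $\cB$, and $\ol{\cB}$ for $\cB$ with the reverse braiding.

A non-empty class $\cS$ of modular categories is \emph{closed} if it is stable under equivalence, $\boxtimes$, reversal, passing to non-degenerate fusion subcategories, and passing to local modules over connected \'etale algebras. The Witt classes of its members form a group $\cW(\cS)$. The main example is the class of all modular categories, for which $\cW(\cS)$ is the group $\cW_{\rm un}$ of \cite{DMNO}.

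Let $\bP$ be the multiplicative group of positive real algebraic numbers. A \emph{parameter} is a homomorphism $\chi \colon \bP \to k^{\times}$. It is \emph{generic} if the family $(\chi(x))_{x \in \bP}$ is linearly independent over $\bQ$. When $k=\bC$, the parameter of \emph{genus} $t \in \bC$ is $\chi_t(x)=x^{t-1}$. Since $\bP$ is countable, $\chi_t$ is generic for all but countably many $t$.

\begin{theorem} \label{thm:cat}
For each closed class $\cS$ and parameter $\chi$ there is a rigid Karoubian tensor category $\fM=\fM(\cS,\chi)$, generated by objects $V(\cB)$ for $\cB \in \cS$, with the following properties.
\begin{enumerate}[(a)]
\item We have $V(\cB) \otimes V(\cC)=V(\cB \boxtimes \cC)$, and the Lagrangian algebras in $\ol{\cB} \boxtimes \cC$ form a basis of $\Hom(V(\cB),V(\cC))$. The category is graded by $\cW(\cS)$, with $V(\cB)$ in degree $[\cB]$. Dimensions are given by the Verlinde formula
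\[
\udim V(\cB) = \sum_{x\ \mathrm{simple}} \chi\big( |\cB|/\dim(x)^2 \big).
\]
\item If $\chi$ is generic then $\fM$ is semi-simple and pre-Tannakian. Its simple objects correspond to equivalence classes of pairs $(\cB,\rho)$, where $\cB \in \cS$ and $\rho$ is an irreducible representation of the finite group $\Aut(\cB)$ of braided autoequivalences.
\item If $\chi=\chi_g$ for an integer $g \ge 2$ then there is a tensor functor $\Phi_g$ from $\fM$ to representations of a central extension of the genus $g$ mapping class group, taking $V(\cB)$ to the quantum representation of $\cB$. For fixed $\cB$ and $\cC$, it is injective on $\Hom(V(\cB),V(\cC))$ when $g$ is large.
\end{enumerate}
\end{theorem}

The degree~0 piece $\fM_0$ is generated by the $V(\cB)$ with $\cB$ a Drinfeld center. These objects interpolate the Turaev--Viro representations.

\subsection{The Brauer group}

For any $\cB \in \cS$, the algebra $\uEnd(V(\cB))$ is an Azumaya algebra in $\fM_0$. It plays the role that the twisted group algebra plays in \cite{Snowden}. Our main theorem says that these algebras account for the whole Brauer group.

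\begin{theorem} \label{thm:main}
Suppose that $\fM=\fM(\cS,\chi)$ is semi-simple, e.g., that $\chi$ is generic.
\begin{enumerate}[(a)]
\item Every Azumaya algebra in $\fM$ is split.
\item The map $[\cB] \mapsto [\uEnd(V(\cB))]$ is a group isomorphism $\cW(\cS) \to \Br(\fM_0)$.
\end{enumerate}
\end{theorem}

For the class of all modular categories we obtain $\Br(\fM_0) \cong \cW_{\rm un}$. This group has infinite rank and contains elements of order~32 \cite{DMNO,DNO}. Smaller classes give the following special cases.
\begin{enumerate}
\item For quadratic spaces over $\bF_p$, with $p$ odd, $\fM$ is Kriz's category (\S \ref{ss:kriz}). Here the theorem says that Snowden's four classes exhaust the Brauer group.
\item For pointed categories, $\fM$ interpolates the Weil representations of all finite metric groups. This includes 2-groups, which contribute $\bZ/8 \times \bZ/2$ to the Brauer group.
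\item For the class generated by the Fibonacci category, $\fM_0 \subset \fM$ is $\uRep(\PGL_N) \subset \uRep(\GL_N)$ (\S \ref{ss:gl}). So the two interpolation examples of splitting categories in \cite{Snowden} are instances of one construction.
\end{enumerate}

The difficult part of the theorem is (a), since nothing is known in advance about the given algebra $A$. We study the four-linear form $\omega(a,b,c,d)=\epsilon(abcd)$, where $\epsilon$ is the trace of $A$. For generic $\chi$, we order a real closed subfield of $k$ so that the genus is infinitely large. Lagrangian algebras then become orthogonal up to infinitesimals, so $\omega$ has a non-infinitesimal correlation with one of them, say $L$. The form $\omega$ has small rank for the groupings $ab|cd$ and $bc|da$, and full rank for $ac|bd$. We show that $L$ inherits these ranks, and that this forces the underlying modular categories to factor as Deligne products. The factors provide the object that splits $A$.

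We note two limits of our results. We do not compute Brauer groups at non-semi-simple parameters. We also do not prove that $\Phi_g$ is surjective on a given $\Hom$ space for large $g$, except in the setting of \S \ref{ss:kriz}. Surjectivity is conjectured in \cite{DS,Barbar}, and nothing here depends on it.

\subsection{Related work}

Our construction follows the pattern of Knop's categories of relations \cite{Knop}, with Lagrangian algebras in place of relations. Howe's oscillator semigroup (see \cite{GH}) and the deformed biset categories of Barker--\"O\u{g}\"ut \cite{BO} are other precursors. The interpolation categories of finite classical groups are studied in \cite{HS}, and Etingof \cite{Etingof} has constructed Brauer classes in tensor categories from Weyl algebras.

Lagrangian algebras in $\ol{\cB} \boxtimes \cC$ are known in physics as gapped domain walls. Their composites are decomposed in \cite{Kawahigashi,HBJP}. The invariant vectors they define appear in \cite{KKOSS,DS}, and the asymptotic orthogonality of these vectors is due to Dymarsky--Shapere \cite{DS} and Barbar \cite{Barbar}. We prove the versions of these facts that we need.

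The proof of Theorem~\ref{thm:main} uses Snowden's S-structures \cite{Snowden} and the description of \'etale algebras in products from \cite{DNO}. Proposition~\ref{prop:unitary} adapts ideas of Carpi--Gaudio--Giorgetti--Hillier \cite{CGGH} and Longo--Roberts \cite{LR}. Proposition~\ref{prop:square} was suggested by the decomposition of stabilizer states in \cite{BFG}.

\subsection{Outline}

We establish the necessary results on Lagrangian algebras in \S \ref{s:lag}. We construct $\fM$ and prove Theorem~\ref{thm:cat}(a,b) in \S \ref{s:cat}. Theorem~\ref{thm:main} is proved in \S \ref{s:azu}. Finally, \S \ref{s:genus} contains the proof of Theorem~\ref{thm:cat}(c) and the examples.

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$\Gamma$] the functor $\Hom(\bone,-)$
\item[$\dim$] dimension in a modular category (a positive real number)
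\item[$\udim$] dimension in a tensor category over $k$
\item[$\mu$, $\iota$] the multiplication and unit of an algebra
\item[$\Delta_{\cB}$] the canonical algebra in $\ol{\cB} \boxtimes \cB$
\item[$X \cap \cD$] the largest subobject of $X$ in the fusion subcategory $\cD$
\end{description}

\section{Lagrangian algebras} \label{s:lag}

\subsection{Background}

We give each modular category the spherical structure with positive dimensions, and write $\theta$ for the twist. By Ocneanu rigidity \cite{ENO}, the group $\Aut(\cB)$ is finite, and only finitely many modular categories have $|\cB|$ below a given bound.

An algebra $E$ in $\cB$ is \emph{\'etale} if it is commutative and separable, and \emph{connected} if $\Gamma(E)=\bC$. A connected separable algebra is simple as a module over itself, so any homomorphism from it to a non-zero algebra is injective. We use the following standard facts; see \cite{KO,DMNO} and \cite[\S\S 2--3]{DNO}.
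\begin{enumerate}[(E1)]
\item An \'etale algebra is a product of connected ones. A connected \'etale algebra $E$ has $\theta_E=\id$. It has a unique map $\epsilon_E \colon E \to \bone$ with $\epsilon_E \iota=1$, and the pairing $\epsilon_E \mu$ is perfect.
\item If $E$ is separable and $\cD$ is a fusion subcategory then $E \cap \cD$ is separable.
\item If $E$ is connected \'etale then the category $\cB^0_E$ of local modules is modular, of dimension $|\cB|/\dim(E)^2$. The forgetful functor multiplies dimensions by $\dim E$, and identifies \'etale algebras in $\cB^0_E$ with \'etale algebras over $E$.
\end{enumerate}
In particular, $\dim E \le |\cB|^{1/2}$. We call $E$ \emph{Lagrangian} if equality holds, and write $\Lag(\cB)$ for the set of isomorphism classes of Lagrangian algebras.
\begin{enumerate}[(E1),start=4]
\item The set $\Lag(\cB)$ is finite. The set $\Lag(\ol{\cB} \boxtimes \cC)$ is non-empty if and only if $\cB$ and $\cC$ are Witt equivalent.
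\item The class of a Lagrangian algebra in the complexified Grothendieck group is fixed by the unitary $S$-matrix \cite{KR,Kawahigashi}.
\end{enumerate}

\subsection{Algebras in products} \label{ss:products}

For a fusion subcategory $\cD$ of a modular category, let $\Delta_{\cD}=\bigoplus_x x^* \boxtimes x$ be the canonical connected \'etale algebra in $\ol{\cD} \boxtimes \cD$. It has dimension $|\cD|$. Its multiplication is induced by the braiding $x^* \otimes y^* \to (x \otimes y)^*$. The inverse braiding gives an isomorphic algebra, by means of the twist. Hence the canonical algebra remains canonical if we switch the two factors or reverse both braidings.

\begin{theorem}[{\cite[Theorem~3.6]{DNO}}] \label{thm:dno}
Let $E$ be a connected \'etale algebra in $\cB \boxtimes \cC$ with $E \cap \cB=\bone$ and $E \cap \cC=\bone$. Then there are fusion subcategories $\cD \subset \cB$ and $\cD' \subset \cC$ and a braided equivalence $\ol{\cD} \simeq \cD'$ under which $E$ is the canonical algebra in $\cD \boxtimes \cD'$.
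\end{theorem}

Let $L \in \Lag(\cB \boxtimes \cC)$, and apply the theorem in the category of local modules over $(L \cap \cB) \boxtimes (L \cap \cC)$. Since $L$ is still Lagrangian there, the two subcategories must be all of $\cB^0_{L \cap \cB}$ and $\cC^0_{L \cap \cC}$. Therefore
\begin{equation} \label{eq:rank}
|\cB|/\dim(L \cap \cB)^2 = |\cC|/\dim(L \cap \cC)^2.
\end{equation}
We call this number the \emph{rank} of $L$, and denote it by $\rk(L)$. If $L \in \Lag(\ol{\cB} \boxtimes \cC)$ and $\rk(L)=|\cB|=|\cC|$ then $L$ is the \emph{graph} $\Delta_{\phi}=(\id \boxtimes \phi)(\Delta_{\cB})$ of a braided equivalence $\phi \colon \cB \to \cC$.

\subsection{Contraction}

Let $K \in \Lag(\cD)$, and put $\Gamma_K(X)=\Gamma(X \otimes K)$ for $X \in \cD$. This is a lax monoidal functor: the product of $f \in \Gamma_K(X)$ and $f' \in \Gamma_K(X')$ is
\begin{equation} \label{eq:lax}
(\id_{X \otimes X'} \otimes \mu)(\id_X \otimes f' \otimes \id_K) f.
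\end{equation}
As $K$ is commutative, this agrees with the product defined using the braiding, and $\Gamma_K$ is braided. We also write $\Gamma_K$ for the induced functor $\cB \boxtimes \cD \to \cB$. It takes an algebra $L$ to the algebra $(L \otimes K) \cap \cB$.

A \emph{weighted Lagrangian algebra} is a pair $(Q,\epsilon)$, where $Q=\prod_j Q_j$ is a finite product of Lagrangian algebras and $\epsilon=\sum_j p_j \epsilon_{Q_j}$ with \emph{weights} $p_j \in \bP$.

\begin{proposition} \label{prop:contract}
Let $L \in \Lag(\cB \boxtimes \cD)$ and $K \in \Lag(\cD)$. Then $(\Gamma_K(L),\Gamma_K(\epsilon_L))$ is a weighted Lagrangian algebra in $\cB$. Each primitive idempotent $e \in \Gamma(L \otimes K)$ is central in $L \otimes K$, and the corresponding factor has weight
\[
p_e = \frac{\dim\big(e (L \otimes K)\big)}{\dim L \cdot \dim K}.
\]
\end{proposition}

\begin{proof}
The algebra $Q=\Gamma_K(L)$ is commutative, and it is separable by (E2). It is thus a product of $n=\dim \Gamma(Q)$ connected \'etale algebras. Its class in the Grothendieck group is obtained by pairing the $\cD$ component of $[L]$ with $[K]$. Since the $S$-matrix of $\cD$ is unitary, (E5) shows that $[Q]$ is fixed by the $S$-matrix of $\cB$. Comparing coefficients of $\bone$ gives $\dim Q=n |\cB|^{1/2}$. Each factor has dimension at most $|\cB|^{1/2}$, so all factors are Lagrangian.

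Let $z \in \Gamma(L \otimes K)$. Since $L$ and $K$ are commutative, left and right multiplication by $z$ both equal $(\mu_L \otimes \mu_K)(\id \otimes z \otimes \id)$. The partial trace of $\mu_L$ is a map $L \to \bone$ with value $\dim L$ on the unit, so it is $\dim(L) \epsilon_L$. The same holds for $K$. Multiplication by $z$ therefore has trace $\dim L \cdot \dim K \cdot (\epsilon_L \otimes \epsilon_K)(z)$. Taking $z=e$ gives the formula for $p_e$, which shows that $p_e \in \bP$.
\end{proof}

Fix a parameter $\chi$. Let $\Lambda(\cB)$ be the $k$-vector space with basis $\Lag(\cB)$. For a weighted Lagrangian algebra, put $[Q,\epsilon]=\sum_j \chi(p_j)^{-1} Q_j$. We define the bilinear \emph{contraction} map by
\[
\Lambda(\cB \boxtimes \cD) \times \Lambda(\cD) \to \Lambda(\cB), \qquad \langle L,K \rangle=[\Gamma_K(L),\Gamma_K(\epsilon_L)].
\]
As $\chi$ is multiplicative, we have $\langle [Q,\epsilon],K \rangle=[\Gamma_K(Q),\Gamma_K(\epsilon)]$ for every $(Q,\epsilon)$. If $K$ and $K'$ lie in different factors of a Deligne product then $\Gamma_{K \boxtimes K'}=\Gamma_K \Gamma_{K'}$. It follows that
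\begin{equation} \label{eq:fubini}
\langle \langle L,K' \rangle,K \rangle=\langle L,K \boxtimes K' \rangle, \qquad
\langle L' \boxtimes L,K \rangle=L' \boxtimes \langle L,K \rangle.
\end{equation}
No braiding appears in \eqref{eq:lax}, so contraction is unchanged when all braidings are reversed.

\begin{lemma} \label{lem:zigzag}
Let $\Delta$ be the canonical algebra in $\cB \boxtimes \ol{\cB}$. There are isomorphisms of lax monoidal functors $\Gamma_{\Delta}(X \boxtimes Y) \cong \Gamma(X \otimes Y)$ and $\Gamma_{\Delta}(X \boxtimes \Delta_{\cB}) \cong X$.
\end{lemma}

\begin{proof}
By semi-simplicity, $\Gamma_{\Delta}(X \boxtimes Y)=\bigoplus_x \Gamma(X \otimes x) \otimes \Gamma(Y \otimes x^*)=\Gamma(X \otimes Y)$. Under this identification, the product of $f \in \Gamma(X \otimes Y)$ and $f' \in \Gamma(X' \otimes Y')$ is formed by inserting $f'$ in the middle of $f$ and braiding $Y'$ past $Y$. This is the usual product. Next, $\Gamma_{\Delta}(X \boxtimes \Delta_{\cB})=\bigoplus_x \Gamma(X \otimes x^*) \otimes x=X$. The resulting tensor structure on the identity functor is composed of the braiding just described and the one in the multiplication of $\Delta_{\cB}$. It is thus a power of the double braiding, and a power of $\theta$ trivializes it.
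\end{proof}

\subsection{The pairing}

When $\cB$ is trivial, contraction is a $k$-valued pairing on $\Lambda(\cD)$. Its leading terms lie on the diagonal:

\begin{proposition} \label{prop:gram}
For $L,K \in \Lag(\cD)$, the scalar $\langle L,K \rangle$ is a finite sum of terms $\chi(y)$, where the numbers $y$ are independent of $\chi$ and satisfy $y \le |\cD|^{1/2}$. The value $y=|\cD|^{1/2}$ occurs if and only if $L \cong K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:contract}, the numbers $y$ are $|\cD|/\dim(e(L \otimes K))$. Both $L$ and $K$ map to the non-zero algebra $e(L \otimes K)$, necessarily injectively. So this algebra has dimension at least $|\cD|^{1/2}$, and equality forces $L \cong K$. Conversely, let $\sigma \colon L \to L \otimes L$ be a bimodule section of $\mu$, and put $e=\sigma \iota$. Multiplication by $e$ is the idempotent $\sigma \mu$, whose image has dimension $|\cD|^{1/2}$. Thus $e$ is a primitive idempotent giving equality.
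\end{proof}

\subsection{Four factors}

Let $L \in \Lag(\cB_1 \boxtimes \cdots \boxtimes \cB_4)$, with indices taken modulo~4. For $i \ne j$, put $L_{i,j}=L \cap (\cB_i \boxtimes \cB_j)$, and let $\rk_{i,j}(L)$ be the rank of $L$ when $\cB_i \boxtimes \cB_j$ is grouped against the other two factors. The next result produces tensor factorizations from rank conditions alone.

\begin{proposition} \label{prop:square}
Suppose that $|\cB_i| \le s$ for all $i$, and that
\[
\rk_{1,2}(L) \le s, \qquad \rk_{2,3}(L) \le s, \qquad \rk_{1,3}(L) \ge s^2.
\]
Then there are modular categories $\cD_i$ and equivalences $\cB_i \simeq \ol{\cD}_{i-1} \boxtimes \cD_i$ under which $L$ is the product of the four canonical algebras in $\cD_i \boxtimes \ol{\cD}_i \subset \cB_i \boxtimes \cB_{i+1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:rank}, the last hypothesis forces $|\cB_i|=s$ for all $i$ and $L_{1,3}=L_{2,4}=\bone$. In particular, $L \cap \cB_i=\bone$. By (E2) and Theorem~\ref{thm:dno}, $L_{i,i+1}$ is the canonical algebra in $\cD_i \boxtimes \cD'_i$, for some $\cD_i \subset \cB_i$ and $\cD'_i \subset \cB_{i+1}$ with $\cD_i' \simeq \ol{\cD}_i$. The first two hypotheses give $s^2/|\cD_i|^2 \le s$, that is, $|\cD_i| \ge s^{1/2}$ for all $i$.

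Consider the separable algebra $E=L_{i-1,i} \otimes L_{i,i+1}$. It is a sum of objects
\[
(a \boxtimes x \boxtimes \bone) \otimes (\bone \boxtimes y \boxtimes b)=a \boxtimes (x \otimes y) \boxtimes b,
\]
one for each pair of simple objects $x \in \cD'_{i-1}$ and $y \in \cD_i$. Here $a$ is trivial only if $x$ is, and $b$ is trivial only if $y$ is. Hence $E$ is connected. Since $L$ is commutative, the multiplication map $E \to L$ is an algebra homomorphism, and so it is injective.

This has two consequences. First, the map $E \to L$ is unchanged by the double braiding of the two factors of $E$, so this double braiding is the identity. Thus $\cD'_{i-1}$ and $\cD_i$ centralize each other. Second, these subcategories have trivial intersection. Indeed, if a non-trivial simple object $x$ lay in both then, taking $y=x^*$, we would find a non-trivial summand $a \boxtimes \bone \boxtimes b$ in $L_{i-1,i+1}=\bone$.

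The tensor product is therefore a fully faithful braided functor $\cD'_{i-1} \boxtimes \cD_i \to \cB_i$. Its source has dimension at least $s$, so it is an equivalence. Hence $\cD_i$ is non-degenerate, of dimension $s^{1/2}$. The four algebras $L_{i,i+1}$ now lie in different Deligne factors. Their product is a connected \'etale algebra of dimension $s^2=\dim L$ that maps to $L$, so it is isomorphic to $L$.
\end{proof}

\section{The interpolation category} \label{s:cat}

\subsection{Construction} \label{ss:construct}

Fix a closed class $\cS$ and a parameter $\chi$. We first define a category whose objects are symbols $V(\cB)$, for $\cB \in \cS$, by
\[
\Hom(V(\cB),V(\cC))=\Lambda(\ol{\cB} \boxtimes \cC), \qquad M \circ L=\langle L \boxtimes M,\Delta \rangle.
\]
Here $L \colon V(\cB) \to V(\cC)$ and $M \colon V(\cC) \to V(\cD)$, and $\Delta$ is the canonical algebra in the middle factors $\cC \boxtimes \ol{\cC}$. Composition is associative by \eqref{eq:fubini}. Lemma~\ref{lem:zigzag} shows that $\Delta_{\cB}$ is the identity of $V(\cB)$. More generally, it shows that composing with a graph $\Delta_{\phi}$ transports a Lagrangian algebra along $\phi$, and that $\Delta_{\phi}$ determines $\phi$ up to isomorphism.

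We define the tensor product by $\boxtimes$, on both objects and morphisms. It is a bifunctor by \eqref{eq:fubini}. The graphs of the associativity and symmetry equivalences for $\boxtimes$ make it a symmetric monoidal structure. The object $V(\ol{\cB})$ is dual to $V(\cB)$, with evaluation and co-evaluation both given by the canonical algebra. The zig-zag identities are again Lemma~\ref{lem:zigzag}. By the same lemma, using duality to move a tensor factor between source and target simply regroups the factors of a Lagrangian algebra.

\begin{definition}
The category $\fM(\cS,\chi)$ is the additive Karoubi envelope of this category.
\end{definition}

By (E4), $\fM$ is graded by $\cW(\cS)$. The dimension of $V(\cB)$ is $\langle \Delta,\Delta \rangle$. By Lemma~\ref{lem:zigzag}, the algebra $\Gamma_{\Delta}(\Delta)=\bigoplus_x \Gamma(x \otimes x^*)$ is the complexified Grothendieck ring of $\cB$, and its functional is the coefficient of $\bone$. The $S$-matrix diagonalizes this ring, and the resulting weights are $\dim(x)^2/|\cB|$. This proves Theorem~\ref{thm:cat}(a).

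\subsection{Rank}

The rank of a Lagrangian algebra has the expected meaning in $\fM$.

\begin{proposition} \label{prop:rank}
A Lagrangian algebra $L \colon V(\cB) \to V(\cC)$ factors through some $V(\cD)$ with $|\cD|=\rk(L)$. Conversely, a morphism $V(\cB) \to V(\cC)$ that factors through a sum of objects $V(\cD)$ with $|\cD| \le s$ is a linear combination of Lagrangian algebras of rank at most $s$.
\end{proposition}

\begin{proof}
Let $E$ be a connected \'etale algebra in $\cC$, and let $U \colon \cC^0_E \to \cC$ be the forgetful functor. Applying $\id \boxtimes U$ to the canonical algebra gives a morphism $u_E \colon V(\cC^0_E) \to V(\cC)$, by (E3). Lemma~\ref{lem:zigzag} gives $u_E \circ M=(\id \boxtimes U)(M)$ for every Lagrangian algebra $M$. This is a Lagrangian algebra containing $E$, so its rank is at most $|\cC^0_E|$.

Given $L$, take $E=L \cap \cC$. By (E3), we have $L=u_E \circ M$ for some $M$, which proves the first statement. For the second, it suffices to treat $L \circ f$ where $L \colon V(\cD) \to V(\cC)$ is a Lagrangian algebra and $|\cD| \le s$. Write $L=u_E \circ M$ as before. Then $|\cC^0_E|=\rk(L) \le s$ by \eqref{eq:rank}, and $u_E \circ (M \circ f)$ has the required form.
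\end{proof}

\subsection{Positivity} \label{ss:pos}

For the rest of \S \ref{s:cat}, assume that $\chi$ is generic. The $\bQ$-span of $\chi(\bP)$ is then the group ring $\bQ[\bP]$. We order it by declaring $\sum a_x \chi(x)$ positive if $a_x>0$ for the largest $x$ that occurs. Extend this order to the fraction field, then across a transcendence basis of $k$, and take a real closure. We obtain a real closed field $k_0$ with $k=k_0(\sqrt{-1})$. This gives a conjugation on $k$ and an absolute value with values in $k_0$. The spectral theorem and the Cauchy--Schwarz inequality hold in this setting.

We write $a \lesssim b$ if $|a| \le n|b|$ for some integer $n$, and $a \asymp b$ if also $b \lesssim a$. We write $a \ll b$ if $n|a|<|b|$ for all integers $n$. Thus $\chi(x) \ll \chi(y)$ exactly when $x<y$.

For $L \in \Lag(\ol{\cB} \boxtimes \cC)$, let $L^{\dag} \in \Lag(\ol{\cC} \boxtimes \cB)$ be the same algebra, with both braidings reversed and the factors switched. Extend $\dag$ conjugate-linearly. Contraction is unchanged by reversing braidings, so the remarks in \S \ref{ss:products} show that $\dag$ reverses composition. It commutes with $\otimes$, and it exchanges evaluation and co-evaluation up to the symmetry. Graphs are unitary, i.e., $\Delta_{\phi}^{\dag}=\Delta_{\phi}^{-1}$. Put
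\[
(f,f')=\tr(f'^{\dag} f).
\]
This form is preserved when tensor factors are moved between source and target.

\begin{proposition} \label{prop:pos}
The form $(\,,)$ is positive definite on each $\Hom$ space, and $\fM$ is semi-simple and pre-Tannakian. For distinct $L,K \in \Lag(\cD)$, where $\cD=\ol{\cB} \boxtimes \cC$, we have
\begin{equation} \label{eq:orth}
(L,L) \asymp \chi(|\cD|)^{1/2}, \qquad (L,K) \ll \chi(|\cD|)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Regard $L$ and $K$ as maps $\bone \to V(\cD)$. Then $(L,K)=\langle L \boxtimes K,\Delta \rangle$, which equals $\langle L,K \rangle$ by Lemma~\ref{lem:zigzag}. By Proposition~\ref{prop:gram}, the Gram matrix divided by $\chi(|\cD|)^{1/2}$ is a diagonal matrix of positive integers plus a matrix with entries $\ll 1$. This gives \eqref{eq:orth} and positivity.

Let $X$ be a sum of objects $V(\cB)$. If $f$ lies in the radical of $\End(X)$ then $f^{\dag} f$ is self-adjoint and nilpotent. Positivity forces $f^{\dag} f=0$, and then $f=0$. So all these finite dimensional algebras are semi-simple, and hence the Karoubi envelope $\fM$ is a semi-simple abelian category.
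\end{proof}

As over $\bC$, each $\End(X)$ is a product of matrix algebras, with $\dag$ the conjugate transpose. We realize all objects as images of self-adjoint idempotents, so that $\dag$ extends to $\fM$. Non-zero objects have positive dimension. Put $\|f\|_2=(f,f)^{1/2}$, and let $\|f\|$ be the square root of the largest eigenvalue of $f^{\dag} f$. We have the usual inequalities $\|ff'\|_2 \le \|f\| \|f'\|_2$ and $\|ff'\|_2 \le \|f\|_2 \|f'\|$.

\subsection{Simple objects}

The \emph{size} of a non-zero object of $\fM$ is the least $s$ such that it is a summand of a sum of objects $V(\cB)$ with $|\cB| \le s$. The next result completes the proof of Theorem~\ref{thm:cat}(b).

\begin{proposition} \label{prop:simple}
The simple objects of size $s$ correspond to the pairs $(\cB,\rho)$ with $|\cB|=s$. An object of size $s$ has dimension $\asymp \chi(s)$. In particular, an object of dimension $\lesssim 1$ is a sum of copies of $\bone$, and $\Pic(\fM)$ is trivial.
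\end{proposition}

\begin{proof}
Let $|\cB|=s$. Write $V(\cB)=V' \oplus V''$, where $V''$ is the sum of the simple summands of size less than $s$. By Proposition~\ref{prop:rank}, the ideal $\End(V'')$ of $\End(V(\cB))$ is spanned by the Lagrangian algebras of rank less than $s$. The remaining ones are graphs, so $\End(V')=k[\Aut(\cB)]$. If $|\cC|=s$, and $V(\cB)$ and $V(\cC)$ share a simple summand of size $s$, then some Lagrangian algebra between them has rank $s$, and so $\cB \simeq \cC$. This proves the first statement.

By \eqref{eq:orth}, we have $\udim V(\cB) \asymp \chi(s)$, and $\tr(\Delta_{\phi}) \ll \chi(s)$ for $\phi \ne 1$. The first estimate, applied to smaller categories, gives $\udim V'' \ll \chi(s)$. Each simple summand of $V'$ is isomorphic to $eV'$ for a primitive idempotent $e \in \ol{\bQ}[\Aut(\cB)]$. The coefficients of $e$ are algebraic, hence $\lesssim 1$, and the coefficient of the identity is a positive rational number. Thus $\udim eV(\cB) \asymp \chi(s)$, and so $\udim eV' \asymp \chi(s)$. The estimate for general objects follows by positivity. Finally, $\bone$ is the only simple object of size~1, and an invertible object has dimension~1.
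\end{proof}

\section{Azumaya algebras} \label{s:azu}

\subsection{Statement of results}

Let $\fC$ be a semi-simple pre-Tannakian category over $k$. A non-zero algebra $A$ is \emph{Azumaya} if the natural map $A \otimes A^{\op} \to \uEnd(A)$ is an isomorphism. It is \emph{split} if $A \cong \uEnd(X)$ for some $X$. The Brauer group $\Br(\fC)$ is the quotient of the monoid of Azumaya algebras by the split ones. We need three facts.
\begin{enumerate}[(A1)]
\item If $Y \ne 0$ then every $\uEnd(Y)$-module has the form $W \otimes Y$, by Morita theory. Consequently, an algebra with trivial class is split, and $\uEnd(X) \cong \uEnd(Y)$ implies that $X \cong U \otimes Y$ with $U$ invertible.
\item If $e \in \Gamma(A)$ is a non-zero idempotent then $eAe$ is Azumaya and $[eAe]=[A]$. To see this, cut the isomorphism $A \otimes A^{\op} \cong \uEnd(A)$ by $e \otimes e$ and by $e \otimes 1$.
\item If $\Pic(\fC)$ is trivial then $A$ has an S-structure $(\pi,\epsilon)$, by \cite[Theorem~3.13]{Snowden}.
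\end{enumerate}
An S-structure consists of $\pi \in \Gamma(A \otimes A)$ and $\epsilon \colon A \to \bone$ such that, in element notation, $\pi(a \otimes b)\pi=b \otimes a$ and $ab=(\id \otimes \epsilon)((a \otimes b)\pi)$. By \cite[\S\S 3.1--3.2]{Snowden}, it has the following consequences. We have $\pi^2=1$. The maps $\pi$ and $\epsilon \mu$ form a symmetric self-duality of $A$, and $\udim A=\epsilon(1)^2$. The algebra $A$ is separable, so its module category and the algebra $\Gamma(A)$ are semi-simple. Since $(e \otimes e)\pi$ and $\epsilon$ define an S-structure on $eAe$, we also have
\begin{equation} \label{eq:corner}
\udim(eAe)=\epsilon(e)^2.
\end{equation}

Theorem~\ref{thm:main} will follow from the next statement, whose proof occupies \S\S \ref{ss:unitary}--\ref{ss:deform}.

\begin{theorem} \label{thm:corner}
Suppose that $\fM$ is semi-simple. Then $\Pic(\fM)$ is trivial. If $A$ is an Azumaya algebra in $\fM$ with $\Gamma(A)=k$ then there are an object $Y$ and an idempotent $e \in \Gamma(A')$, where $A'=A \otimes \uEnd(Y)$, such that $eA'e \cong \bone$.
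\end{theorem}

\subsection{Unitary S-algebras} \label{ss:unitary}

In this subsection and the next, $\chi$ is generic. We first make $A$ compatible with $\dag$.

\begin{definition}
An S-algebra in $\fM$ is \emph{unitary} if $\iota^{\dag}=\epsilon$ and $\mu^{\dag}=(\id \otimes \mu)(\pi \otimes \id)$.
\end{definition}

The algebras $\uEnd(Y)$ are unitary, and so is a tensor product of unitary S-algebras.

\begin{proposition} \label{prop:unitary}
An Azumaya algebra $A$ with $\Gamma(A)=k$ is isomorphic to a unitary S-algebra.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:simple} and (A3), $A$ has an S-structure. Replacing $(\pi,\epsilon)$ by $(-\pi,-\epsilon)$ if necessary, we may assume that $N=\epsilon(1)$ is the positive square root of $\udim A$.

\emph{Step 1: we arrange that $\mu \mu^{\dag}=N$.} Define an associative product on $\End(A)$ by $S \ast T=\mu(S \otimes T)\mu^{\dag}$. Let $S \ne 0$ be positive semi-definite. Then $S \ast \id=ff^{\dag}$ with $f=\mu(S^{1/2} \otimes \id)$. The image of $f$ is a non-zero right ideal. Since $\Gamma(A)=k$, the right module $A$ is simple, so $f$ is surjective and $S \ast \id$ is positive definite.

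By the Perron--Frobenius theorem for the positive semi-definite cone, the map $S \mapsto S \ast \id$ has a positive definite eigenvector $T$, and every eigenvector in the cone is a multiple of $T$. (For fixed matrix sizes this theorem is a first order statement about the real numbers, so it holds over $k_0$.) By associativity, $T \ast T$ is also an eigenvector in the cone. After rescaling $T$, we thus have $T \ast T=NT$. Now replace $\mu$ by the isomorphic multiplication $T^{-1/2} \mu (T^{1/2} \otimes T^{1/2})$, and transport the other structure accordingly.

\emph{Step 2: the Frobenius identity.} This argument is from \cite{LR}. Put $m=N^{-1/2}\mu$, so that $mm^{\dag}=\id$. For $S \in \End(A \otimes A)$, put
\[
\Psi(S)=(m \otimes \id)(\id \otimes S)(m^{\dag} \otimes \id),
\]
and let $F=(m \otimes \id)(\id \otimes m^{\dag})$. Then $FF^{\dag}=\Psi(m^{\dag}m)$. Associativity gives $\Psi^2=\Psi$ and $Fm^{\dag}=m^{\dag}$. Hence $Z=F-m^{\dag}m$ satisfies $ZZ^{\dag}=\Psi(m^{\dag}m)-m^{\dag}m$, and so $\Psi(ZZ^{\dag})=0$. By positivity, $(m \otimes \id)(\id \otimes Z)=0$. Inserting the unit in the first factor gives $Z=0$. Taking adjoints as well, we obtain
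\begin{equation} \label{eq:frob}
(\mu \otimes \id)(\id \otimes \mu^{\dag})=\mu^{\dag}\mu=(\id \otimes \mu)(\mu^{\dag} \otimes \id).
\end{equation}

\emph{Step 3: normalization.} The space $\Hom(A,\bone)$ is one-dimensional, so $\iota^{\dag}=c\epsilon$ for some $c \ne 0$. By \eqref{eq:frob}, the co-pairing $\mu^{\dag}\iota$ is inverse to the pairing $\iota^{\dag}\mu$, and so $\mu^{\dag}\iota=c^{-1}\pi$. Therefore
\[
N^2=\epsilon \mu \pi=\iota^{\dag}\mu\mu^{\dag}\iota=N\iota^{\dag}\iota=cN^2.
\]
Thus $c=1$. Composing \eqref{eq:frob} with $\iota \otimes \id$ gives the required formula for $\mu^{\dag}$.
\end{proof}

Given a map $f \colon X_1 \otimes \cdots \otimes X_4 \to \bone$, we write $f_{i,j}$ for the associated map from $X_i \otimes X_j$ to the dual of the other two factors.

\begin{proposition} \label{prop:omega}
Let $A$ be a unitary S-algebra.
\begin{enumerate}[(a)]
\item The algebra $\Gamma(A)$ has a conjugate-linear anti-involution $T \mapsto T^*$ such that $\epsilon(T^*T)=\|T\|_2^2$.
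\item Let $\omega \colon A^{\otimes 4} \to \bone$ be the map $\epsilon(abcd)$. Then $\omega_{1,3}$ is a unitary isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\lambda_T=\mu(T \otimes \id)$ be left multiplication by $T$. The formula for $\mu^{\dag}$ gives $\lambda_T^{\dag}=\lambda_{T^*}$, where $T^*=(T^{\dag} \otimes \id)\pi$. Then $\epsilon(T^*T)=\iota^{\dag}\lambda_T^{\dag}\lambda_T\iota=T^{\dag}T$.

(b) Write $\pi=\pi' \otimes \pi''$ in element notation, and let $\beta \colon A \to A^*$ be induced by $\epsilon\mu$. Since $(\epsilon\mu)^{\dag}=\pi$ is the inverse co-pairing, $\beta$ is unitary. The self-duality gives $\epsilon(\pi'ab)\,\epsilon(\pi''cd)=\epsilon(abcd)$, which says that $\omega_{1,3}=(\beta \otimes \beta)\lambda_{\pi}$. Let $\tau$ be the symmetry of $A \otimes A$. Then $\lambda_{\pi}=(\mu\tau \otimes \id)(\id \otimes \mu^{\dag})$. Its adjoint is $(\id \otimes \mu)(\tau\mu^{\dag} \otimes \id)$, which takes $a \otimes c$ to $\pi''a \otimes \pi'c$. As $\pi$ is symmetric, $\lambda_{\pi}$ is self-adjoint. Since $\pi^2=1$, it is unitary.
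\end{proof}

\subsection{The generic case} \label{ss:generic}

We now prove Theorem~\ref{thm:corner} for generic $\chi$. By Proposition~\ref{prop:unitary}, we may assume that $A$ is unitary. Let $s$ be the size of $A$ and put $N=\epsilon(1)$, so that $N^2=\udim A \asymp \chi(s)$. Choose a sum $X$ of objects $V(\cB)$ with $|\cB| \le s$, and a map $q \colon X \to A$ with $qq^{\dag}=\id$. Put $\Omega=\omega \circ q^{\otimes 4}$. Proposition~\ref{prop:omega}(b) gives
\begin{equation} \label{eq:norms}
\|\Omega_{1,3}\|=1, \qquad \|\Omega\|_2=\udim(A \otimes A)^{1/2}=N^2.
\end{equation}

The space $\Hom(X^{\otimes 4},\bone)$ is an orthogonal sum of spaces $\Hom(\bigotimes_{i=1}^4 V(\cB_i),\bone)$, each with a basis of Lagrangian algebras. Expand $\Omega=\sum c_L L$, and choose $L$ with $|c_L| \|L\|_2$ maximal. By \eqref{eq:orth}, the finitely many normalized basis vectors have pairwise inner products $\ll 1$. Hence both $\|\Omega\|_2$ and $(\Omega,L)/\|L\|_2$ are $\asymp |c_L|\|L\|_2$, and so
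\begin{equation} \label{eq:overlap}
(\Omega,L) \asymp N^2 \|L\|_2.
\end{equation}
Let $V(\cB_1),\ldots,V(\cB_4)$ be the summands of $X$ on which $L$ is defined.

\begin{lemma}
We have $\rk_{1,2}(L) \le s$, $\rk_{2,3}(L) \le s$, and $\rk_{1,3}(L) \ge s^2$.
\end{lemma}

\begin{proof}
The maps $\Omega_{1,2}$ and $\Omega_{2,3}$ factor through $\mu \colon A \otimes A \to A$, and hence through $X$. Since $c_L \ne 0$, the first two bounds follow from Proposition~\ref{prop:rank}.

Put $r=\rk_{1,3}(L)$, and let $P$ be the orthogonal projection onto the image of the morphism $L_{1,3}$. By Proposition~\ref{prop:rank}, this image is a summand of some $V(\cD)$ with $|\cD|=r$. Thus $\|P\|_2^2 \lesssim \chi(r)$. Using \eqref{eq:norms}, we find
\[
|(\Omega,L)|=|(P\Omega_{1,3},L_{1,3})| \le \|P\|_2 \|L\|_2 \lesssim \chi(r)^{1/2}\|L\|_2.
\]
Comparison with \eqref{eq:overlap} gives $\chi(s^2) \asymp N^4 \lesssim \chi(r)$. Therefore $r \ge s^2$.
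\end{proof}

We can now apply Proposition~\ref{prop:square} to $L^{\dag} \in \Lag(\cB_1 \boxtimes \cdots \boxtimes \cB_4)$. The resulting categories $\cD_i$ belong to $\cS$, since $\cS$ is closed. Put $Y_i=V(\cD_i)$. We obtain unitary isomorphisms $V(\cB_i) \cong Y_{i-1}^* \otimes Y_i$, under which $L^{\dag}$ is the product of the four co-evaluations $\bone \to Y_i \otimes Y_i^*$. Moreover $|\cB_i|=s$ for all $i$, so \eqref{eq:orth} gives $\|L\|_2 \asymp \chi(s) \asymp N^2$.

Put $Y=\bigoplus_i Y_i$ and $A'=A \otimes \uEnd(Y)$. This is a unitary S-algebra, whose trace we denote by $\epsilon'$. By duality, the component $Y_{i-1}^* \otimes Y_i \to A$ of $q$ is an element
\[
T_i \in \Gamma(A \otimes Y_{i-1} \otimes Y_i^*) \subset \Gamma(A').
\]
We have $\|T_i\|_2 \le \|q\|_2=N$. To compute $\epsilon'(T_1T_2T_3T_4)$, one applies $\omega$ to the four factors $A$ and contracts each $Y_i^*$ with the following $Y_i$. By the description of $L^{\dag}$ and \eqref{eq:overlap}, we therefore have
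\begin{equation} \label{eq:big}
\epsilon'(T_1T_2T_3T_4)=\Omega \circ L^{\dag}=(\Omega,L) \asymp N^4.
\end{equation}

By Proposition~\ref{prop:omega}(a), $\Gamma(A')$ is a product of matrix algebras, with $*$ the conjugate transpose, and $\epsilon'$ is a combination of the matrix traces with positive coefficients. Let $\delta$ be the smallest coefficient. Thus $\delta=\epsilon'(e)$ for some primitive idempotent $e$. The matrix operator norm of any $T \in \Gamma(A')$ is at most $\delta^{-1/2}\|T\|_2$. Using this for $T_2$ and $T_3$, together with Cauchy--Schwarz, we get
\[
|\epsilon'(T_1T_2T_3T_4)| \le \delta^{-1} \|T_1\|_2 \|T_2\|_2 \|T_3\|_2 \|T_4\|_2 \le \delta^{-1}N^4.
\]
Now \eqref{eq:big} shows that $\delta \lesssim 1$. By \eqref{eq:corner} and Proposition~\ref{prop:simple}, $eA'e$ is a sum of copies of $\bone$. Since $e$ is primitive, $\Gamma(eA'e)=k$. Hence $eA'e \cong \bone$, as required.

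\subsection{Semi-simple parameters} \label{ss:deform}

Now let $\chi$ be any parameter for which $\fM$ is semi-simple. We deform it to a generic one. The group $\bP$ is a $\bQ$-vector space of countable dimension, so there is an injective homomorphism $\ell$ from $\bP$ to the additive group of $k$. Put $O=k[\![h]\!]$ and $\chi'(x)=\chi(x)\exp(h\ell(x))$. Let $k'$ be an algebraic closure of $k(\!(h)\!)$. Exponentials with distinct exponents are linearly independent, so $\chi'$ is a generic parameter over $k'$.

The construction in \S \ref{ss:construct} makes sense over $O$. It gives a category $\fM_O$ whose $\Hom$ spaces are finite free $O$-modules, with special fiber $\fM$ and generic fiber $\fM'=\fM(\cS,\chi')$. By lifting matrix units, a finite free $O$-algebra with semi-simple reduction is a product of matrix algebras over $O$. It follows that the three categories have the same isomorphism classes of objects, compatibly with $\oplus$ and $\otimes$. In particular, $\Pic(\fM)$ is trivial.

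Let $A$ be as in Theorem~\ref{thm:corner}. It is separable by (A3), so its Hochschild complex $\Hom(A^{\otimes \bullet},A)$ is exact in positive degrees. Its multiplication therefore lifts, order by order, to an associative multiplication on an object $A_O$ of $\fM_O$. An idempotent lifting the unit of $A$ is a unit for $A_O$, and $A_O$ is Azumaya by Nakayama's lemma.

Apply \S \ref{ss:generic} to the generic fiber of $A_O$. We obtain an object $Y$, which is defined over $O$, and an idempotent $e \in k' \otimes_O \Gamma(A_O \otimes \uEnd(Y))$ whose corner algebra is $\bone$. The algebra $\Gamma(A_O \otimes \uEnd(Y))$ has semi-simple reduction, so it is a product of matrix algebras over $O$. Thus $e$ is conjugate to an idempotent defined over $O$. The reduction of that idempotent again has corner algebra $\bone$. This completes the proof of Theorem~\ref{thm:corner}.

\subsection{Completion of proof}

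We now prove Theorem~\ref{thm:main}. Let $A$ be an Azumaya algebra in $\fM$. Cutting by a primitive idempotent does not change its class, by (A2), and yields an algebra to which Theorem~\ref{thm:corner} applies. That theorem and (A2) show that $[A]$ is trivial. By (A1), $A$ is split. This proves (a).

For $w \in \cW(\cS)$, choose a non-zero object $X$ of degree $w$, and let $b(w) \in \Br(\fM_0)$ be the class of $\uEnd(X)$. If $Y$ is another choice then $\uEnd(X) \otimes \uEnd(Y)^{\op} \cong \uEnd(X \otimes Y^*)$, and $X \otimes Y^*$ has degree~0. Thus $b$ is well-defined, and it is clearly a homomorphism.

If $b(w)$ is trivial then $\uEnd(X) \cong \uEnd(Y)$ for some $Y$ in $\fM_0$. Since $\Pic(\fM)$ is trivial, (A1) gives $X \cong Y$, and so $w=0$. Finally, let $A$ be an Azumaya algebra in $\fM_0$. By (a), we have $A \cong \uEnd(X)$ for some $X$ in $\fM$. As $X \otimes X^*$ has degree~0, the object $X$ is homogeneous. Hence $[A]$ is in the image of $b$. This proves (b). \qed

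\begin{remark}
For $w=[\cB]$, the $\bZ$-graded category $\bigoplus_{n \in \bZ} \fM_{nw}$ is the universal splitting category of the S-algebra $\uEnd(V(\cB))$ in $\fM_0$, by the criterion \cite[Corollary~4.5]{Snowden}.
\end{remark}

\section{Integer genus and examples} \label{s:genus}

\subsection{Quantum representations}

Let $k=\bC$ and $\chi=\chi_g$, with $g \ge 2$ an integer. We recall the skein model for the quantum representation $V_g(\cB)$; see \cite{BK,Roberts,Turaev}. Let $G$ be a planar ladder graph with $g$ holes, regarded as a trivalent graph, and let $H$ be the handlebody obtained by thickening it. Coloring the edges of $G$ by objects of $\cB$, and the vertices by maps $X \otimes Y \otimes Z \to \bone$, defines a vector in $V_g(\cB)$. The space $V_g(\cB)$ is the direct sum of the resulting spaces over colorings of the edges by simple objects. In particular, $V_g(\cB \boxtimes \cC)=V_g(\cB) \otimes V_g(\cC)$.

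The mapping class group of $\partial H$ is generated by the Lickorish twists, which are Dehn twists about meridians of edges and about the $g$ holes. A meridian twist applies $\theta$ to the edge. The inverse of the twist about a hole inserts a loop around that hole, colored by
\[
\Theta=\gamma^{-1}\sum_x \dim(x)\theta_x \cdot x, \qquad \gamma=\sum_x \dim(x)^2\theta_x.
\]
Let $F$ be the free group on these twists, and let $R$ be the kernel of its map to the mapping class group. The group $R$ acts by scalars, so we obtain a linear representation of the central extension $F/[F,R]$. These representations are compatible with $\boxtimes$.

\subsection{The functor $\Phi_g$}

Let $(Q,\epsilon)$ be a weighted Lagrangian algebra in $\cB$. Identify $Q$ with its dual using $\epsilon\mu$, color each edge by $Q$, and color each vertex by $\epsilon(abc)$. Call the resulting vector $v(Q,\epsilon)$, and put $v_L=v(L,\epsilon_L)$. Extend $L \mapsto v_L$ linearly. Since $G$ is connected and has Euler characteristic $1-g$, we have
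\begin{equation} \label{eq:euler}
v(Q,\epsilon)=\sum_j p_j^{1-g}v_{Q_j}=v_{[Q,\epsilon]}.
\end{equation}

\begin{lemma}
The vector $v_L$ is invariant.
\end{lemma}

\begin{proof}
It is fixed by meridian twists because $\theta_L=\id$. Inserting a loop colored by $x$ around a hole replaces the $L$-colored boundary of that hole by the right $L$-module $x \otimes L$, with the other edges attached by the module structure. The resulting vector depends additively on this module. In the complexified Grothendieck group of $L$-modules, we have
\[
\sum_x \dim(x)\theta_x\,[x \otimes L]=\sum_{M\ \mathrm{simple}} \tr(\theta_M)[M].
\]
Averaging $\theta_M$ over the separability idempotent preserves its trace, and produces $\theta_M$ composed with the projector onto the local part of $M$ (see \cite[\S 4]{KO}). So $\tr(\theta_M)=0$ unless $M$ is local, that is, unless $M=L$. The sum is therefore $\dim(L)[L]$. Taking dimensions gives $\gamma=\dim L$, and so inserting $\Theta$ fixes $v_L$.
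\end{proof}

Let $K \in \Lag(\cD)$. Since $\epsilon_K\mu$ is perfect, so is the pairing $\Gamma_K(X^*) \otimes \Gamma_K(X) \to \bC$. Applying $\Gamma_K$ to all colors of a colored graph thus defines a functional $\kappa_K$ on $V_g(\cD)$. For $L \in \Lag(\cB \boxtimes \cD)$, equation \eqref{eq:euler} gives
\[
(\id \otimes \kappa_K)(v_L)=v(\Gamma_K(L),\Gamma_K(\epsilon_L))=v_{\langle L,K \rangle}.
\]
For $L \in \Lag(\ol{\cB} \boxtimes \cC)$, define $\Phi_g(L) \colon V_g(\cB) \to V_g(\cC)$ by $u \mapsto (\kappa_{\Delta} \otimes \id)(u \otimes v_L)$. The last display shows that $\Phi_g$ respects composition. Lemma~\ref{lem:zigzag} shows that it respects identities, and that it takes the graph of an equivalence to the induced map. It clearly respects tensor products, so it is a tensor functor.

The pairing $\kappa_{\Delta}$ is inverse to the invariant co-pairing $v_{\Delta}$, so it is invariant. Hence each $\Phi_g(L)$ is equivariant. Finally, a morphism killed by $\Phi_g$ lies in the kernel of the trace pairing. By Proposition~\ref{prop:gram}, this pairing is non-degenerate on a given $\Hom$ space once $g$ is large. This proves Theorem~\ref{thm:cat}(c).

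\subsection{Comparison with Kriz's category} \label{ss:kriz}

Let $p$ be an odd prime, and let $\cS$ be the closed class of pointed modular categories attached to non-degenerate quadratic spaces $U$ over $\bF_p$. Lagrangian algebras correspond to Lagrangian subspaces, and $\cW(\cS)$ is the Witt group of $\bF_p$.

The space $V_g(U)=\bC[U^g]$ is the Schr\"odinger model of the oscillator representation $W_U$ of $\Sp_{2g}(\bF_p)$, twisted by a character of $F$. This character is multiplicative in $U$. It is trivial if $U$ is hyperbolic, because $V_g(U)$ then has an invariant vector and $\Sp_{2g}(\bF_p)$ is perfect. It thus depends only on the Witt class, and so $\Phi_g$ induces a tensor functor to $\Rep(\Sp_{2g}(\bF_p))$ taking $V(U)$ to $W_U$.

We claim that this functor is bijective on $\Gamma(V(U))$ for large $g$. Suppose first that $U$ is hyperbolic of dimension $2n$. Then $W_U$ is the permutation representation on $(\bF_p^{2g})^n$. By Witt's theorem, for $g \ge n$ the orbits correspond to quotients of $\bF_p^n$ equipped with an alternating form. Lagrangian subspaces of $U$ correspond to subspaces of $\bF_p^n$ equipped with an alternating form, so the dimensions agree.

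Now suppose that $U$ has Witt index $n<\frac{1}{2}\dim U$. A function on $U^g$ fixed by the Siegel unipotent radical is supported on the $O(p^{ng})$ tuples that span a totally isotropic subspace. An invariant function is also an eigenvector of the Fourier transform. If it is non-zero, the uncertainty principle shows that its support has size at least $|U|^{g/2}$. There are thus no invariants for large $g$, which proves the claim.

Take $k$ to be a non-principal ultrapower of $\bC$ over $g$, and let $\chi$ be the generic parameter $\chi(x)=(x^{g-1})_g$. We obtain a fully faithful tensor functor from $\fM$ to the ultraproduct of the categories $\Rep(\Sp_{2g}(\bF_p))$, whose image is generated by the oscillator representations. This is Kriz's category as described in \cite[\S 6.5]{Snowden}; when $p \equiv 1 \pmod 4$, it is the version containing both oscillator representations. The piece $\fM_0$ is the ordinary interpolation category of the symplectic groups.

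\subsection{Connection to $\GL_N$} \label{ss:gl}

Let $\cF$ be a unitary Fibonacci category. Its non-trivial simple object has dimension the golden ratio $\varphi$, and $|\cF|=\varphi\sqrt{5}$. The powers $\cF^{\boxtimes a}$ have no non-trivial connected \'etale algebras \cite{BD}. Their fusion subcategories are the sub-products, and their braided autoequivalences are the permutations of factors. By Theorem~\ref{thm:dno}, connected \'etale algebras in $\cF^{\boxtimes a} \boxtimes \ol{\cF}{}^{\boxtimes b}$ therefore correspond to partial matchings between the two kinds of factors. So these categories form a closed class $\cS$, and $\cW(\cS)=\bZ$.

The Lagrangian algebras are the perfect matchings, that is, the walled Brauer diagrams. Hence $\fM=\uRep(\GL_N)$ and $\fM_0=\uRep(\PGL_N)$, where
\[
N=\udim V(\cF)=\chi(\varphi\sqrt{5})\,(1+\chi(\varphi)^{-2}).
\]
Every $N \in k$ arises from some $\chi$, and $\uRep(\GL_N)$ is semi-simple when $N \notin \bZ$ \cite{Deligne}. For all such $N$, Theorem~\ref{thm:main} gives $\Br(\uRep(\GL_N))=0$ and $\Br(\uRep(\PGL_N)) \cong \bZ$.

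\end{document}
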